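# The positivity threshold for Riesz kernels of hyperbolic polynomials: optimal order in every dimension, exact value up to dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a homogeneous hyperbolic polynomial in $n$ variables, of any degree. We prove that $p^{-\alpha}$ is completely monotone for every real $\alpha\ge 100n$. The best previous bound was $4096n^2$, and the Lorentz form shows that linear order is optimal. For $2\le n\le4$ we show that the exact universal threshold is $(n-2)/2$. In particular, every homogeneous hyperbolic operator with constant coefficients in $3+1$ dimensions has a nonnegative forward fundamental solution.

## 1. Introduction

A real form $p$ on $\mathbb R^n$ is *hyperbolic* with respect to $e$ if $p(e)>0$ and $t\mapsto p(x+te)$ has only real zeros for every real $x$. Its *hyperbolicity cone* $C$ is the component of $\{p>0\}$ containing $e$. The function $p^{-\alpha}$ is *completely monotone* on $C$ if
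$$(-1)^kD_{v_1}\cdots D_{v_k}\,p^{-\alpha}\ge0\quad\text{on } C,\qquad\text{for all }k\ge0\text{ and }v_1,\dots,v_k\in C .$$
Equivalently, $p(x)^{-\alpha}=\int_{C^*}e^{-x\cdot y}\,d\mu(y)$ for a positive measure $\mu$ on the dual cone. The density of $\mu$, when it exists, is the *Riesz kernel*.

Kozhasov and Lasserre [KL] showed that the volume of $\{g\le1\}$ is a completely monotone function of the positive form $g$. For quadratic $g$ this volume is a multiple of $\det^{-1/2}$. The question behind this example, raised in [SS, MSUZ, KMS], is which powers of which polynomials are completely monotone. Hyperbolicity is necessary [SS, Corollary 2.3].

Let $\alpha_n$ be the infimum of those $\beta\ge 0$ such that $p^{-\alpha}$ is completely monotone for every hyperbolic $p$ in $n$ variables and every $\alpha\ge\beta$.

### Previous results

* Scott and Sokal [SS], building on Riesz and Gindikin, determined the admissible exponents for determinants and quadratic forms. For a quadratic form with one positive and $k\ge1$ negative squares, they are $\alpha=0$ and $\alpha\ge(k-1)/2$ [SS, Theorem 1.9]. Hence $\alpha_n\ge(n-2)/2$.
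* Michałek, Sturmfels, Uhler and Zwiernik [MSUZ] conjectured that every hyperbolic polynomial has a completely monotone negative power. Kozhasov, Michałek and Sturmfels [KMS] proved this for elementary symmetric polynomials.
* Wei [W] recently proved the conjecture, with $\alpha_n\le4096n^2$. His proof compares the kernel with its Gaussian approximation, with relative error $O(n^2/\alpha)$. He also shows that this order of error is attained, so the comparison stops at $\alpha\asymp n^2$.

### New results

**Theorem A.** *If $p$ is hyperbolic in $n\ge2$ variables, then $p^{-\alpha}$ is completely monotone on its hyperbolicity cone for every $\alpha\ge100n$. Thus*
$$\frac{n-2}{2}\le\alpha_n\le100n .$$

**Theorem B.** *We have $\alpha_n=(n-2)/2$ for $n=2,3,4$. In particular, if $p$ is hyperbolic in four variables, then $p^{-\alpha}$ is completely monotone for every $\alpha\ge1$.*

The previous general bound was $\alpha_4\le65536$. The measure representing $1/p$ satisfies $p(\partial)\mu=\delta$, so Theorem B has the following consequence.

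**Corollary.** *For every homogeneous hyperbolic polynomial $p$ on $\mathbb R^4$, the fundamental solution of $p(\partial)$ supported in $C^*$ is a positive measure.*

So the positivity in Kirchhoff's formula for the wave equation holds for hyperbolic operators of every order. It fails for the wave operator on $\mathbb R^5$. The corollary does not follow from determinantal representations, since there are hyperbolic polynomials in four variables no power of which has a definite one [Br, Ku].

Scott and Sokal conjectured that the threshold for the elementary symmetric polynomial $E_{r,n}$, $r\ge2$, is $(n-r)/2$. The lower bound is proved in [KMS]. Theorem A gives the conjectured value up to a constant factor whenever $r/n$ is bounded away from $1$.

Both theorems come from a statement about inhomogeneous polynomials. A real polynomial $P$ on $\mathbb R^m$ is a *real zero polynomial* if $P(0)>0$ and $t\mapsto P(tv)$ has only real zeros for every real $v$.

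**Theorem C.** *Let $P$ be a real zero polynomial on $\mathbb R^m$. The function $x\mapsto P(ix)^{-\alpha}$ is positive definite in each of the following cases:*

* *(a) $\alpha\ge100m$;*
* *(b) $m=3$ and $\alpha\ge1$.*

For example, $\det(I+i\sum_{j\le m} x_jA_j)^{-\alpha}$ is then a characteristic function for Hermitian matrices $A_j$ of any size, with no integrality condition on $\alpha$.

### Methods

When $\alpha\asymp m$, the Fourier integral can be exponentially smaller than the integral of its modulus, even on the flat contour through the saddle point. For (a) we cancel the oscillation by an adapted imaginary shift of Brownian motion. This gives a dimension-free lower bound for oscillatory integrals (Proposition 3.1). Moving a diffusion into complex space to remove a sign problem is the idea behind complex Langevin dynamics [Pa]. Our drift is different: it comes from a Hamilton–Jacobi equation.

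For (b) we sweep out the contour by complexified real lines, chosen by solving an elliptic equation on the sphere. Positivity then follows from one-dimensional log-concavity. Concavity plays a similar role in the four-dimensional Busemann–Petty problem [GKS], where central symmetry makes such a choice unnecessary.

## 2. Preliminaries

Throughout, $z\cdot w=\sum z_jw_j$ is bilinear. Let $P$ be a real zero polynomial, and let $K$ be the component of $\{P>0\}$ containing $0$. The homogenization of $P$ is hyperbolic. By Gårding's theorem [G], $K$ is convex, and for $a\in K$ and $v\in\mathbb R^m$,
$$P(a+tv)=P(a)\prod_j\bigl(1+t\lambda_j(a;v)\bigr),\qquad \lambda_j(a;v)\in\mathbb R. \tag{2.1}$$
Hence $P$ has no zeros on $K+i\mathbb R^m$. Powers of $P$ are defined there by the logarithm that is real on $K$.

Put $H_a=-\nabla^2\log P(a)$, so that $H_a[v,v]=\sum_j\lambda_j(a;v)^2$. From (2.1),
$$1+H_a[x,x]\ \le\ \frac{|P(a+ix)|^2}{P(a)^2}\ \le\ \exp H_a[x,x]. \tag{2.2}$$

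Positive definiteness is preserved under pointwise limits. Replacing $P$ by $(1-\delta\, z\cdot z)P$ and letting $\delta\downarrow0$, we may assume in Theorem C that **$K$ is bounded**. Then every $H_a$ is positive definite, because $H_a[v,v]=0$ would give $a+\mathbb Rv\subset K$.

The next lemma connects Theorem C to complete monotonicity. Part (ii) saves one variable. The Dirichlet averages in its proof also appear in [W].

**Lemma 2.1.** *Let $p$ be hyperbolic of degree $d$ on $\mathbb R^n$, let $e\in C$ and $\alpha>0$, and put $\Phi(x)=p(e+ix)^{-\alpha}$.*

*(i) If $\Phi$ is positive definite, then $p^{-\alpha}$ is completely monotone on $C$.*

*(ii) If $d\alpha>n-1$ and $\Phi$ is positive definite on every linear hyperplane, then $\Phi$ is positive definite.*

*Proof.* Normalize $p(e)=1$ and write $p(e+tv)=\prod_{j=1}^d(1+t\lambda_j(v))$. Then $p(v)=\prod\lambda_j(v)$ and $\lambda_j(v+se)=\lambda_j(v)+s$, and all $\lambda_j$ are positive on $C$. Let $\gamma_1,\dots,\gamma_d$ be independent gamma variables of shape $\alpha$ and scale $1$.

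(i) By Bochner's theorem, $\Phi(x)=\mathbb E e^{-iY\cdot x}$ for a random vector $Y$. Restricting to lines shows that $Y\cdot v$ has the law of $\sum\lambda_j(v)\gamma_j$. Thus $Y\in C^*$ almost surely, and for $x\in C$,
$$\mathbb E e^{-Y\cdot(x-e)}=\prod_j\lambda_j(x)^{-\alpha}=p(x)^{-\alpha}.$$

(ii) Choose coordinates $x=(x_0,\xi)\in\mathbb R\times\mathbb R^{n-1}$ with $e=(1,0)$. The sum $T=\sum\gamma_j$ is gamma of shape $d\alpha$, and it is independent of the ratios $D_j=\gamma_j/T$. Define the bounded continuous function
$$\varphi(\xi)=\mathbb E\exp\Bigl(-i\sum_jD_j\lambda_j(0,\xi)\Bigr).$$
Then
$$\Phi(x_0,\xi)=\mathbb E\bigl[e^{-iTx_0}\varphi(T\xi)\bigr]. \tag{2.3}$$
Positive definiteness on the hyperplane $x_0=-b\cdot\xi$ gives, for $\varepsilon>0$,
$$\int e^{-\varepsilon|\xi|^2}\,\mathbb E\bigl[e^{iTb\cdot\xi}\varphi(T\xi)\bigr]\,d\xi\ge0 .$$
Integrate this against a nonnegative Schwartz function $\psi(b)$, and put $\check\psi(\xi)=\int e^{ib\cdot\xi}\psi(b)\,db$. Rescaling $\xi$ gives
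$$\mathbb E\Bigl[T^{1-n}\int e^{-\varepsilon|\xi|^2/T^2}\check\psi(\xi)\varphi(\xi)\,d\xi\Bigr]\ge0 .$$
Since $d\alpha>n-1$, we have $\mathbb ET^{1-n}<\infty$. Dominated convergence as $\varepsilon\downarrow0$ yields $\int\check\psi\varphi\ge0$. So $\varphi$ has nonnegative distributional Fourier transform and is positive definite. By (2.3), so is $\Phi$. ∎

The polynomial $z\mapsto p(e+z)$ is a real zero polynomial. Hence Theorem A follows from Theorem C(a) and Lemma 2.1(i).

## 3. A dimension-free lower bound for oscillatory integrals

**Proposition 3.1.** *Let $\alpha,R>0$ and $0<\rho<\rho'$. Let $V$ be holomorphic on $\{a+ix\in\mathbb C^m:|a|<\rho'\}$ and real when $x=0$. Put*
$$F(z)=\exp\bigl(\alpha\,(\tfrac12z\cdot z+V(z))\bigr).$$
*Suppose that $x\mapsto\sup_{|a|<\rho'}|F(a+ix)|$ is integrable, and that*
$$|\nabla_x\operatorname{Im}V(a+ix)|\le\rho\qquad\text{for }|a|\le\rho,\ |x|\le R. \tag{3.1}$$
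*Then $\int F(ix)\,dx$ is real, and*
$$\int_{\mathbb R^m}F(ix)\,dx\ \ge\int_{|x|\le R}\min_{|a|\le\rho}|F(a+ix)|\,dx-\int_{|x|>R}\max_{|a|\le\rho}\Bigl(|F(a+ix)|\,e^{\alpha(\rho^2-|a|^2)/2}\Bigr)dx. \tag{3.2}$$

The phase $\alpha\operatorname{Im}V$ is allowed to vary by an amount of order $\alpha$.

*Proof.* The integral is real because $F(\bar z)=\overline{F(z)}$. Put $\tau=1/\alpha$ and $G=e^{\alpha V}$. Let $B,B'$ be independent standard Brownian motions in $\mathbb R^m$. The density of $B_\tau$ is $c\,e^{-\alpha|x|^2/2}$, where $c=(\alpha/2\pi)^{m/2}$. Thus
$$\mathbb E\,G(iB_\tau)=c\int F(ix)\,dx,\qquad |G(a+ix)|=|F(a+ix)|\,e^{\alpha(|x|^2-|a|^2)/2}. \tag{3.3}$$

*Step 1: a complex Girsanov identity.* Let $v_t$ be a continuous adapted process in $\mathbb R^m$ with $|v_t|\le\alpha\rho$. Put $U_t=\int_0^tv_s\,ds$, so that $|U_\tau|\le\rho$. For complex $\zeta$ with $|\operatorname{Re}\zeta|<\rho'/\rho$, set
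$$X(\zeta)=G(\zeta U_\tau+iB_\tau)\exp\Bigl(i\zeta\int_0^\tau v\cdot dB+\frac{\zeta^2}2\int_0^\tau|v|^2dt\Bigr).$$
Write $\sigma=\operatorname{Im}\zeta$. By Girsanov's theorem, $B+\sigma U$ is a Brownian motion under the density
$$\exp\Bigl(-\sigma\int_0^\tau v\cdot dB-\frac{\sigma^2}2\int_0^\tau|v|^2dt\Bigr).$$
Therefore $\mathbb EX(i\sigma)=\mathbb E\,G(iB_\tau)$ for all real $\sigma$. The same change of measure gives, throughout the strip,
$$\mathbb E|X(\zeta)|\le e^{\alpha\rho'^2/2}\,\mathbb E\sup_{|a|<\rho'}|G(a+iB_\tau)|<\infty .$$
Each sample of $X$ is holomorphic in $\zeta$. By the mean value inequality, its supremum over a compact subset of the strip is integrable. So $\mathbb EX(\zeta)$ is holomorphic, and hence constant. In particular,
$$c\int F(ix)\,dx=\mathbb EX(1). \tag{3.4}$$

*Step 2: a drift that cancels the phase.* Let $\pi_r$ be the nearest-point projection onto the closed ball of radius $r$. Put
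$$\psi(a,x)=\alpha\operatorname{Im}V(\pi_\rho a+i\pi_Rx).$$
This function is bounded and Lipschitz on $\mathbb R^{2m}$, and it is odd in $x$. By (3.1), it is $\alpha\rho$-Lipschitz in $x$. Let $\ell$ be its Lipschitz constant in $a$. Convolution with a radial mollifier gives a function $\psi_\varepsilon$ with the same properties and constants, with bounded derivatives of all orders, and with $|\psi_\varepsilon-\psi|\le\varepsilon$.

Consider the uniformly parabolic terminal value problem
$$\partial_tu+\tfrac12\Delta_xu+\tfrac{\varepsilon^2}2\Delta_au=\nabla_xu\cdot\nabla_au,\qquad u(\tau,a,x)=\psi_\varepsilon(a,x). \tag{3.5}$$
By Duhamel's formula it has a unique local solution with bounded derivatives of all orders, and this solution continues as long as $u$ and its spatial gradient stay bounded. The function $u$ and each of its spatial directional derivatives satisfy a linear parabolic equation with bounded coefficients and no zeroth-order term. The maximum principle gives
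$$|u|\le\sup|\psi|,\qquad|\nabla_xu|\le\alpha\rho,\qquad|\nabla_au|\le\ell .$$
Hence $u$ exists on all of $[0,\tau]$. The function $-u(t,a,-x)$ also solves (3.5). By uniqueness $u$ is odd in $x$, so $u(0,0,0)=0$.

Define $U$ and $v$ by the ordinary differential equation, solved path by path,
$$\frac{dU_t}{dt}=v_t=-\nabla_xu(t,\,U_t+\varepsilon B'_t,\,B_t),\qquad U_0=0 .$$
Then $|v_t|\le\alpha\rho$, so Step 1 applies. Itô's formula and (3.5) give
$$\psi_\varepsilon(U_\tau+\varepsilon B'_\tau,B_\tau)=-\int_0^\tau v\cdot dB+\varepsilon\int_0^\tau\nabla_au\cdot dB' .$$
Since $\ell$ does not depend on $\varepsilon$, the variable
$$\mathcal E=\psi(U_\tau,B_\tau)+\int_0^\tau v\cdot dB$$
satisfies $\mathbb E\,\mathcal E^2=O(\varepsilon^2)$.

*Step 3: conclusion.* On the event $\{|B_\tau|\le R\}$ we have $X(1)=|X(1)|e^{i\mathcal E}$, and $|X(1)|$ is bounded there independently of $\varepsilon$. Taking real parts in (3.4) gives
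$$c\int F(ix)\,dx\ \ge\ \mathbb E\bigl[|X(1)|;\,|B_\tau|\le R\bigr]-\mathbb E\bigl[|X(1)|;\,|B_\tau|>R\bigr]-O(\varepsilon^2).$$
By (3.3),
$$|X(1)|=|F(U_\tau+iB_\tau)|\;e^{\alpha|B_\tau|^2/2}\,\exp\Bigl(\tfrac12\int_0^\tau|v|^2dt-\tfrac\alpha2|U_\tau|^2\Bigr).$$
Cauchy–Schwarz and the bound on $v$ give
$$\alpha|U_\tau|^2\le\int_0^\tau|v|^2dt\le\alpha\rho^2 .$$
Use the lower bound on the first event and the upper bound on the second. Then minimize, respectively maximize, over the value of $U_\tau$, insert the density of $B_\tau$, and let $\varepsilon\downarrow0$. This gives (3.2). ∎

## 4. Proof of Theorem C(a)

For $m=1$, formula (2.1) writes $P(ix)^{-\alpha}$ as a positive multiple of a product of characteristic functions. So assume $m\ge2$, and hence $\alpha\ge200$. Recall that $K$ is bounded.

**Normalization.** This step is as in [W]. By (2.2), $P(ix)^{-\alpha}$ is integrable, so it suffices to show that
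$$\int P(ix)^{-\alpha}e^{iy\cdot x}\,dx>0\qquad\text{for every }y\in\mathbb R^m .$$
The function $y\cdot a-\alpha\log P(a)$ attains its minimum at some $a_0\in K$, and there $y=\alpha\nabla\log P(a_0)$. By Cauchy's theorem and (2.2), we may move the contour to $a_0+i\mathbb R^m$. After an affine change of variables and a rescaling of $P$, we have $a_0=0$, $P(0)=1$ and $H_0=I$. It remains to prove that $\int F(ix)\,dx>0$, where
$$F=e^{-\alpha\phi},\qquad\phi(z)=\log P(z)-z\cdot\nabla P(0).$$

Since $\sum_j\lambda_j(0;v)^2=|v|^2$, the open unit ball lies in $K$. The power sums $t_k(v)=\sum_j\lambda_j(0;v)^k$ are homogeneous polynomials, being multiples of the Taylor terms of $\log P$. They satisfy $|t_k(v)|\le|v|^k$ for $k\ge2$.

Banach's theorem [Ba] states that a symmetric multilinear form on a real Hilbert space has the same norm as its restriction to the diagonal. So the symmetric form $T_k$ associated with $t_k$ satisfies
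$$|T_k(v_1,\dots,v_k)|\le|v_1|\cdots|v_k|\qquad(v_j\in\mathbb R^m). \tag{4.1}$$
Put $V=-\phi-\frac12z\cdot z$. Then
$$V(z)=\sum_{k\ge3}\frac{(-1)^k}{k}\,t_k(z)\qquad\text{for }z=a+ix,\quad|a|+|x|<1 .$$
We apply Proposition 3.1 with
$$\rho=0.1,\qquad R^2=0.06 .$$

**The phase.** The derivative of $\operatorname{Im}V$ with respect to $x$, in a unit direction $w$, is
$$\sum_{k\ge3}(-1)^k\operatorname{Re}T_k(z,\dots,z,w).$$
Expand each term multilinearly in $z=a+ix$. Only terms containing $x$ an even number of times contribute to the real part. For $|a|\le\rho$ and $|x|\le R$, (4.1) therefore gives
$$|\nabla_x\operatorname{Im}V|\le\sum_{j\ge2}\frac{(\rho+R)^j+(\rho-R)^j}2=\frac{1-\rho}{(1-\rho)^2-R^2}-1-\rho=\frac{0.9}{0.75}-1.1=\rho .$$
This is (3.1).

**The modulus.** For $|a|\le\rho$, (4.1) gives
$$\|H_a-I\|\le\sum_{k\ge3}(k-1)\rho^{k-2}=(1-\rho)^{-2}-1<\tfrac14 .$$
The bound $\frac14$ persists for $|a|<\rho'$ when $\rho'$ is slightly larger than $\rho$. By (2.2), the integrability hypothesis of Proposition 3.1 holds.

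We have $\phi(a)\le0$ by concavity. Also, for $|a|\le\rho$,
$$-\phi(a)+\tfrac12(\rho^2-|a|^2)=\tfrac12\rho^2+V(a)\le\sum_{k\ge2}\frac{\rho^k}k<0.0054 .$$
Combining these bounds with (2.2) and (3.2), we get $\int F(ix)\,dx\ge J_1-J_2$, where
$$J_1=\int_{|x|\le R}e^{-5\alpha|x|^2/8}\,dx,\qquad J_2=e^{0.0054\alpha}\int_{|x|>R}\bigl(1+\tfrac34|x|^2\bigr)^{-\alpha/2}dx .$$

**Comparison.** By Markov's inequality and $m\le\alpha/100$,
$$J_1\ge\Bigl(\frac{8\pi}{5\alpha}\Bigr)^{m/2}\Bigl(1-\frac{4m}{5\alpha R^2}\Bigr)\ge\frac{13}{15}\Bigl(\frac{8\pi}{5\alpha}\Bigr)^{m/2}.$$
For $J_2$, note that $\frac\alpha2\ge(\frac m2+\frac\alpha{10})+0.395\alpha$ and $1+\frac34R^2=1.045$. Moreover,
$$\int_{\mathbb R^m}\bigl(1+\tfrac34|x|^2\bigr)^{-\frac m2-\frac\alpha{10}}dx=\Bigl(\frac{4\pi}3\Bigr)^{m/2}\frac{\Gamma(\frac\alpha{10})}{\Gamma(\frac\alpha{10}+\frac m2)}\le\Bigl(\frac{40\pi}{3\alpha}\Bigr)^{m/2}.$$
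Here we used $\Gamma(s+r)\ge s^r\Gamma(s)$ for $r\ge1$, which is Jensen's inequality for a gamma variable. Since $\log1.045>0.044$ and $\frac12\log\frac{25}3<1.07$,
$$\Bigl(\frac{8\pi}{5\alpha}\Bigr)^{-m/2}J_2\le e^{0.0054\alpha}\,(1.045)^{-0.395\alpha}\Bigl(\frac{25}3\Bigr)^{m/2}\le e^{(0.0054-0.0173+0.0107)\alpha}\le e^{-0.24}<\frac45 .$$
Thus $J_1>J_2$. This proves Theorem C(a), and with it Theorem A. ∎

## 5. Proof of Theorem C(b)

By continuity in $\alpha$, we may assume $\alpha>1$.

Nuij's theorem [N] states that every polynomial hyperbolic with respect to $e$ is a limit of strictly hyperbolic polynomials of the same degree. These are the ones for which $t\mapsto p(x+te)$ has simple zeros whenever $x\notin\mathbb Re$. Apply this to the homogenization of $P$. Boundedness of $K$ means that $\min_j\lambda_j(0;v)<0$ for all unit vectors $v$, and this condition survives small perturbations. So we may assume that

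$$K\text{ is bounded, and }\nabla P\ne0\text{ at every real zero of }P .$$

Fix $\varepsilon>0$ and $y\in\mathbb R^3$, and put
$$F(z)=P(z)^{-\alpha}\exp\bigl(y\cdot z+\tfrac\varepsilon2\,z\cdot z\bigr),\qquad z\in K+i\mathbb R^3 .$$
We shall prove that
$$\int_{\mathbb R^3}F(ix)\,dx\ge0. \tag{5.1}$$
As $y$ is arbitrary, this shows that $P(ix)^{-\alpha}e^{-\varepsilon|x|^2/2}$ is positive definite. The theorem follows on letting $\varepsilon\downarrow0$.

For $x\in K$ and $\theta\in S^2$, define the real numbers
$$I_0(x,\theta)=\int_{\mathbb R}F(x+ir\theta)\,dr,\qquad I_2(x,\theta)=\int_{\mathbb R}r^2F(x+ir\theta)\,dr .$$
Both are even in $\theta$. Call $x\in K$ a *good point* of the line $x+\mathbb R\theta$ if $I_2(x,\theta)\ge0$.

If some point were good for all lines through it, then (5.1) would follow from polar coordinates. In general we let the center depend on the direction.

### 5.1. Good points

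**Lemma 5.1.** *We have $I_0>0$. On every line $L$ meeting $K$, the good points form an interval. This interval contains a point $c(L)$ that depends smoothly on $L$.*

*Proof.* Write $L=x+\mathbb R\theta$ with $x\in K$, and $L\cap K=\{x+t\theta:t_-<t<t_+\}$. Put
$$u(s)=\frac1{2\pi}\int F(x+ir\theta)e^{irs}\,dr .$$
By (2.1), $u/F(x)$ is the density of a sum of independent variables: a nondegenerate Gaussian, and real multiples of gamma variables of shape $\alpha$. These have log-concave laws because $\alpha\ge1$, and convolution preserves log-concavity. So $u$ is positive and log-concave, and $I_0=2\pi u(0)>0$. The function $\log u$ is real analytic and not affine, so it is strictly concave.

By Cauchy's theorem, replacing $x$ by $x+t\theta\in K$ replaces $u(s)$ by $e^{-ts}u(s)$. Put $t_0=(\log u)'(0)$ and $\sigma^2=-(\log u)''(0)\ge0$. Then
$$I_2(x+t\theta,\theta)=-2\pi\,\frac{d^2}{ds^2}\Big|_{s=0}\bigl(e^{-ts}u(s)\bigr)=2\pi u(0)\bigl(\sigma^2-(t-t_0)^2\bigr).$$
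So the good points form an interval. Let $c(L)=x+t_0\theta$ be the point where this quadratic is maximal. It depends only on $L$, and it does so smoothly.

It remains to check that $c(L)\in K$. Suppose $t_0\ge t_+$. By strict concavity, $e^{-t_+s}u(s)$ decays exponentially as $s\to-\infty$. Then
$$F(x+t\theta)=\int e^{-ts}u(s)\,ds$$
stays bounded as $t\uparrow t_+$. This contradicts $P(x+t_+\theta)=0$. In the same way, $t_0>t_-$. ∎

**Lemma 5.2.** *For all sufficiently small $\delta>0$, the following holds. If $x\in K$, $P(x)=\delta$ and $\theta\cdot\nabla P(x)=0$, then $I_2(x,\theta)>0$.*

*Proof.* Otherwise there are pairs $(x_k,\theta_k)\to(x,\theta)$ with $x_k\in K$, $x\in\partial K$, $\theta_k\cdot\nabla P(x_k)=0$ and $I_2(x_k,\theta_k)\le0$.

Near $\partial K$, the real zero set of $P$ coincides with the compact surface $\partial K$. So $P$ does not vanish identically on the line $x+\mathbb R\theta$, and
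$$P(x+t\theta)=ct^l+O(t^{l+1}),\qquad c\ne0,\quad l\ge2 .$$
Let $\nu=\nabla P(x)$. For small $s>0$ we have $x+s^l\nu\in K$, and as $s\downarrow0$,
$$s^{-l}P(x+s^l\nu+st\theta)\longrightarrow|\nu|^2+ct^l .$$
By (2.1) and Hurwitz's theorem, the limit has only real zeros. This forces $l=2$ and $c<0$.

Consequently
$$P(x_k+t\theta_k)=(a_k+t)(b_k-t)\,Q_k(t),$$
where $a_k,b_k>0$ tend to $0$, and the $Q_k$ converge to a real-rooted polynomial $Q$ with $Q(0)>0$. The derivative at $t=0$ vanishes, so $b_k-a_k=O(a_kb_k)$. Hence the argument of
$$(a_k+ir)(b_k-ir)=a_kb_k+r^2+ir(b_k-a_k)$$
is $O(\sqrt{a_kb_k})$, uniformly in $r$.

Write
$$F(x_k+ir\theta_k)=\bigl((a_k+ir)(b_k-ir)\bigr)^{-\alpha}\chi_k(r).$$
Then $|\chi_k(r)|\le Ce^{-\varepsilon r^2/2}$, and $\chi_k$ converges locally uniformly to a positive definite function $\chi$ with $\chi(0)>0$. For large $k$, the function $r^2\operatorname{Re}F(x_k+ir\theta_k)$ is therefore nonnegative on a fixed neighborhood of $0$, and it has an integrable majorant outside that neighborhood. Fatou's lemma gives
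$$\liminf_k I_2(x_k,\theta_k)\ge\int|r|^{2-2\alpha}\operatorname{Re}\chi(r)\,dr .$$

If $\alpha\ge3/2$, the right side is $+\infty$. If $1<\alpha<3/2$, it is positive, because
$$|r|^{2-2\alpha}=\frac1{\Gamma(\alpha-1)}\int_0^\infty s^{\alpha-2}e^{-sr^2}ds\qquad\text{and}\qquad\int e^{-sr^2}\chi(r)\,dr>0 .$$
Either case contradicts $I_2(x_k,\theta_k)\le0$. ∎

### 5.2. Selecting a point on every line

Fix such a $\delta$, with $\delta<P(0)$, and put $K'=\{x\in K:P(x)\ge\delta\}$. Since $\log P$ has negative definite Hessian, $K'$ is a convex body with smooth, positively curved boundary.

The function $W(x)=\operatorname{dist}(x,K')$ is convex. Outside $K'$ it is smooth, $|\nabla W|=1$, and $\nabla^2W$ is positive definite on $(\nabla W)^\perp$.

For a line $L$, put $\varrho(L)=\min_LW$. If $\varrho(L)>0$, the minimum is attained at a unique point $q(L)\in L$. By the implicit function theorem, $q$ and $\varrho$ are smooth on the set of such lines.

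If $\varrho(L_k)\downarrow0$, then a subsequence of $L_k$ converges to a tangent line of $K'$, and along it $q(L_k)$ converges to the point of tangency. By Lemma 5.2, there is therefore an $\eta>0$ such that $q(L)$ lies in $K$ and is good whenever $0<\varrho(L)\le\eta$.

Choose a smooth $\kappa:[0,\infty)\to[0,1]$ that equals $0$ on $[0,\eta/2]$ and $1$ on $[\eta,\infty)$. Define
$$g(L)=\bigl(1-\kappa(\varrho(L))\bigr)\,c(L)+\kappa(\varrho(L))\,q(L),$$
omitting any term whose coefficient is zero. Then $g(L)\in L$ is a smooth function of the unoriented line $L$. By Lemma 5.1,
$$g(L)\text{ is good if }\varrho(L)\le\eta,\qquad g(L)=q(L)\text{ if }\varrho(L)\ge\eta. \tag{5.2}$$

### 5.3. Selecting a line in every direction

**Lemma 5.3.** *There is a smooth map $M:S^2\to K$ such that, for every $\theta$:*

1. *$I_2(M(\theta),\theta)\ge0$;*
2. *the endomorphism $S(\theta)$ of $\theta^\perp$, obtained by following $dM$ with the orthogonal projection onto $\theta^\perp$, is symmetric and has trace zero.*

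*Proof.* For $a\perp\theta$, put $\beta(\theta,a)=\theta\cdot g(a+\mathbb R\theta)$. This function is smooth and odd in $\theta$. It is bounded, because $c(L)\in K$ and because $q(L)$ has the same $\theta$-component as its nearest point in $K'$.

*Existence.* We solve the following equation on the round sphere:
$$\Delta h=-2\beta(\theta,\nabla h). \tag{5.3}$$
If $h\in C^1(S^2)$ is odd, then $\nabla h$ is even as an $\mathbb R^3$-valued map. So the right side of (5.3) is odd, and in particular has mean zero. By elliptic $L^p$ estimates, the map
$$h\mapsto-2\Delta^{-1}\beta(\theta,\nabla h)$$
is continuous on the space of odd $C^1$ functions, and its range is bounded in $C^{1,1/2}$. Schauder's fixed point theorem gives a solution of (5.3). It is smooth by elliptic regularity.

Put
$$b(\theta)=\beta(\theta,\nabla h(\theta)),\qquad L_\theta=\nabla h(\theta)+\mathbb R\theta,\qquad M(\theta)=\nabla h(\theta)+b(\theta)\theta=g(L_\theta).$$
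For $v\perp\theta$, differentiation gives
$$dM(v)=Sv+(w\cdot v)\,\theta,\qquad S=\nabla^2h+bI,\qquad w=\nabla b-\nabla h .$$
The operator $S$ is symmetric, and it is traceless by (5.3). This proves (2). On the unit sphere $\operatorname{div}\nabla^2h=\nabla\Delta h+\nabla h$, so (5.3) also gives
$$\operatorname{div}S=-w. \tag{5.4}$$

*Confinement.* By (5.2), it remains to show that $f(\theta)=\varrho(L_\theta)$ never exceeds $\eta$. Suppose that $f$ attains a maximum larger than $\eta$ at $\theta_0$. Near $\theta_0$ we have $M=q(L_\theta)$, so
$$f=W\circ M,\qquad\theta\cdot\nabla W(M(\theta))=0. \tag{5.5}$$
Thus $\nu=\nabla W(M)$ is a unit tangent field, and $\nabla f=S\nu$.

At $\theta_0$ we get $S\nu=0$. A symmetric traceless operator on a plane that has a nontrivial kernel is zero, so $S(\theta_0)=0$. By (5.4),
$$\Delta f(\theta_0)=\operatorname{div}(S\nu)(\theta_0)=-w\cdot\nu .$$
Differentiating the second identity of (5.5) at $\theta_0$ in the direction $\nu$ gives
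$$1+(w\cdot\nu)\,\nabla^2W[\theta_0,\theta_0]=0 .$$
Since $W$ is convex, $w\cdot\nu<0$. Hence $\Delta f(\theta_0)>0$, which is impossible at a maximum. ∎

### 5.4. Deforming the contour

For $0\le s\le1$, define $\Psi_s:\mathbb R\times S^2\to K+i\mathbb R^3$ by
$$\Psi_s(r,\theta)=sM(\theta)+ir\theta .$$
Its $r$-derivative is $i\theta$. Its derivative along $v\perp\theta$ is $(sS+irI)v$ plus a multiple of $\theta$. Since $\operatorname{tr}S=0$,
$$\Psi_s^*(dz_1\wedge dz_2\wedge dz_3)=i\det(sS+irI)\,dr\,d\theta=-i\,(r^2-s^2\det S)\,dr\,d\theta .$$

The form $F\,dz_1\wedge dz_2\wedge dz_3$ is closed, and $F\circ\Psi_s$ has Gaussian decay in $r$, uniformly in $s$ and $\theta$. By Stokes' theorem, the integral of this form over $\Psi_s$ does not depend on $s$. At $s=0$ we have polar coordinates, covering $\mathbb R^3$ twice. Comparing $s=0$ with $s=1$ gives
$$2\int_{\mathbb R^3}F(ix)\,dx=\int_{S^2}\Bigl(I_2(M(\theta),\theta)-\det S(\theta)\;I_0(M(\theta),\theta)\Bigr)\,d\theta .$$
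Here $I_2\ge0$ by Lemma 5.3 and $I_0>0$ by Lemma 5.1. Also $\det S\le0$, since $S$ is symmetric and traceless. This proves (5.1), and with it Theorem C(b). ∎

## 6. Proof of Theorem B

The lower bounds come from the Lorentz form. For the upper bounds it suffices to treat $\alpha>(n-2)/2$, because the inequalities defining complete monotonicity are closed in $\alpha$.

If $n=2$ or $\deg p=1$, then $p$ is a product of linear forms that are positive on $C$, and every $\alpha>0$ is admissible. Degree $2$ is covered by [SS, Theorem 1.9]. So let $d=\deg p\ge3$.

**The case $n=4$.** Here $d\alpha>3$. The restriction of $p(e+\cdot)$ to any linear hyperplane is a real zero polynomial in three variables. Theorem C(b) and Lemma 2.1 give the result.

For $n=3$ we use two published theorems.

* *Helton–Vinnikov* [HV, LPR]. A real zero polynomial in two variables, of degree at most $d$ and with $P(0)=1$, equals $\det(I+z_1A+z_2B)$ for some real symmetric $d\times d$ matrices $A,B$.
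* *Heinävaara* [H, Theorem 1.4]. For Hermitian $A,B$ there is a positive measure $\mu$ on $\mathbb R^2$ with the following property. If $f(t)/t$ is locally integrable and $\tilde f(s)=\int_0^1f(st)\frac{1-t}t\,dt$, then $\operatorname{tr}\tilde f(x_1A+x_2B)=\int f(\xi\cdot x)\,d\mu(\xi)$.

**The case $n=3$, $d\ge4$.** Let $P$ be a real zero polynomial in two variables with $P(0)=1$, and take $A,B,\mu$ as above. The choice $f(t)=|t|$ shows that $\int|\xi|\,d\mu<\infty$. The choice $f(t)=(1+it)^{-2}-1$ gives $\tilde f(s)=-\log(1+is)$, by comparing power series and continuing analytically. Therefore
$$P(ix)^{-\alpha}=\exp\Bigl(\alpha\int\bigl((1+i\xi\cdot x)^{-2}-1\bigr)\,d\mu(\xi)\Bigr).$$
This is a limit of compound Poisson characteristic functions, so it is positive definite for every $\alpha>0$. Since $d\alpha>2$, Lemma 2.1 gives the result.

**The case $n=3$, $d=3$.** By Helton–Vinnikov, in suitable coordinates $p$ is a positive multiple of $\det X$, where $X=x_0I+x_1A+x_2B$ is positive definite on $C$.

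The odd function $u\mapsto\det(u,Au,Bu)$ vanishes at some unit vector $u$. Choose $v\ne0$ orthogonal to $u$, $Au$ and $Bu$. Write the quadratic form $X$ in a basis with first vector $u$ and last vector $v$. Then $X_{13}=0$ identically, so
$$\det X=X_{11}X_{33}\Bigl(X_{22}-\frac{X_{12}^2}{X_{11}}-\frac{X_{23}^2}{X_{33}}\Bigr).$$
Integrating first over $\xi_1$ and $\xi_3$ shows that
$$(\det X)^{-\alpha}=\frac{(X_{11}X_{33})^{\frac12-\alpha}}{\pi\,\Gamma(\alpha)}\int_{\mathbb R^3}|\xi_2|^{2\alpha-1}e^{-\xi^{\mathsf T}X\xi}\,d\xi .$$
For $\alpha\ge\frac12$ this is a product of completely monotone functions on $C$. ∎

## 7. What remains open

We conjecture that $\alpha_n=(n-2)/2$ for every $n\ge2$, so that the wave operator is always extremal. For $n\ge5$ we have determined only the order of growth, and the constant $100$ is not optimized. The argument of Section 5 does not extend directly, because a symmetric traceless operator has a determinant of fixed sign only in dimension at most two. The exact Scott–Sokal threshold $(n-r)/2$ for $E_{r,n}$ also remains open in general.
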